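\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Early stabilisation in Herman's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three equally-spaced tokens maximise the expected running time of Herman's self-stabilisation algorithm on a ring of $N$ processors. It has been conjectured that they also minimise the probability of stabilising by any given time $t$. We prove this, against all starting states and with no error term, for every $t\leqslant c_0N^2$, where $c_0>0$ is an absolute constant. We also show that the corresponding statement for a biased coin can fail.
\end{abstract}

\section{Introduction}
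Herman's algorithm \cite{Her90} is a randomised solution to the problem of self-stabilisation posed by Dijkstra \cite{Dij74}. An odd number of tokens sit on distinct processors of a directed ring of size $N$. In each round every token tosses a fair coin to decide whether to advance one place, and two tokens which land on the same processor are both destroyed. Write $T$ for the number of rounds until one token is left, and call a state \textit{equally spaced} if it has three tokens and each gap between them is $\lfloor N/3\rfloor$ or $\lceil N/3\rceil$. McIver and Morgan \cite{MM05} conjectured that such states maximise $\E(T)$. Feng and Zhang \cite{FZ15} and Haslegrave \cite{Has14} came close, by evaluating the expectation of a cost which charges each round for the number of surplus pairs of tokens. The sharp bound $\frac4{27}N^2$ was then proved by Bruna, Grigore, Kiefer, Ouaknine and Worrell \cite{BGKOW} and by Cs\'oka, M\'esz\'aros and Pongr\'acz \cite{CMP}.

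The latter authors suggest that much more is true: for every $t$ and every starting state,
\begin{equation}\label{conj}
\P(T\leqslant t)\geqslant\P_{\text{equally spaced}}(T\leqslant t)\,.
\end{equation}
Kiefer, Murawski, Ouaknine, Wachter and Worrell \cite{KMOWW} had proved \eqref{conj} for starting states with three tokens. For arbitrary states, \cite{CMP} gives a sharp bound on an exponential moment of $T$, which concerns the upper tail. Here we prove \eqref{conj} for all starting states and all $t\leqslant c_0N^2$, and show that only equally-spaced states give equality unless the right-hand side is zero. The constant $c_0$ is small and we do not compute it. We do not settle the conjecture for larger $t$.

Early deadlines are where \eqref{conj} is fragile. The bound on the expectation extends to tokens which advance with any probability $\rho$ \cite{CMP}, but \eqref{conj} does not. For $N=5$ and $t=1$ an equally-spaced state stabilises with probability $\rho(1-\rho)$, and five tokens with probability $5\rho^2(1-\rho)^2$, which is smaller if $\rho(1-\rho)<\frac15$. Nor is this an effect of small rings. Let $15\mid N$ and $t=N/3$. An equally-spaced state stabilises in time with probability at least $(\rho(1-\rho))^{N/3}$. Five tokens at distances $N/5$ must make at least $2N/5$ advances from at most $5t$ tosses, which has probability at most $2^{5t}\rho^{2N/5}$, and this is smaller if $\rho\leqslant2^{-26}$.

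Our approach uses the standard duality with the voter model (see \cite{Lig85}, \cite{Bal88}), which turns stabilisation into a property of a random set of sites. If a state is far from equally spaced, we split the ring along a few lines of descent, in the spirit of the size-biasing method of \cite{LPP95}, and find that the pieces can be cleared in parallel. If it is close, we sort it into a three-token state by adjacent swaps. Each swap accounts for a gain, coming from convexity, and a loss, coming from the chance that surplus tokens survive; the gain is the larger by a factor which grows with $N^2/t$.

\section{The hitting function $q$ and inequalities}
Throughout, $m=\lfloor N/3\rfloor$, the deadline $t\geqslant m$ is fixed, and
\[
\Lambda=N/\sqrt t\,,\qquad \ell=t/N\,.
\]
We always assume that $\Lambda$ is sufficiently large. Then $N$ is large, $\ell\geqslant\frac14$, $\sqrt t=\Lambda\ell$ and $N=\Lambda^2\ell$. The letters $c,C$ denote positive absolute constants, which may change from line to line. Intervals are intervals of integers, and $\phi''(z)$ means $\phi(z-1)-2\phi(z)+\phi(z+1)$.

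A \textit{lazy step} is the difference of two independent uniform bits. Let $U_s$ be a sum of $s$ independent lazy steps, and let $q_s(z)$ be the probability that a lazy walk from $z\geqslant0$ visits $0$ within $s$ steps. By reflection, $q_s(z)=\P(U_s\geqslant z)+\P(U_s>z)$, so for $z\geqslant1$
\begin{equation}\label{second}
q_s''(z)=\P(U_s=z-1)-\P(U_s=z+1)=\frac{z}{s+1}\,4^{-s}\binom{2s+2}{s+1+z}\,.
\end{equation}
Thus $q_s$ is non-increasing and convex. Write $q=q_t$ and $p=q''$. Then $q(m)>0$, and
\begin{equation}\label{sums}
q(z-1)-q(z)=\sum_{i\geqslant0}p(z+i)\,,\qquad q(z)=\sum_{i\geqslant1}i\,p(z+i)\,.
\end{equation}

\begin{lemma}\label{est}
\begin{enumerate}
\item[(i)] For $z\geqslant1$ we have $p(z)\leqslant C/t$ and $q(z-1)-q(z)\leqslant C/\sqrt t$.
\item[(ii)] For $z\geqslant N/5$ we have $p(z+1)\leqslant e^{-c/\ell}p(z)$. Hence $q(z+1)\leqslant e^{-c/\ell}q(z)$, $q(z-1)-q(z)\leqslant C\ell p(z)$ and $q(z-1)\leqslant C\ell^2p(z)$.
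\item[(iii)] If $t\geqslant N$ and $1\leqslant z\leqslant N/2$ then $p(z+1)\geqslant e^{-C/\ell}p(z)$.
\item[(iv)] For $z\geqslant N/2$ we have $p(z)\leqslant Cq(m)/N^2$.
\item[(v)] If $b_1,\ldots,b_r$ are non-negative integers with $\sum_jb_j^2\leqslant m^2$ then
\[
\prod\nolimits_jq(b_j)\geqslant(c/\Lambda)^r\exp\Big(\big(m^2-\textstyle\sum_jb_j^2\big)/t\Big)\,q(m)\,.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{second}, the identity $q(z-1)-q(z)=\P(U_t\in\{z-1,z\})$, and the bound $4^{-n}\binom{2n}{n+z}\leqslant Cn^{-1/2}e^{-z^2/2n}$.

We have $p(z)=0$ for $z>t+1$, and for $1\leqslant z\leqslant t+1$
\[
\frac{p(z+1)}{p(z)}=\Big(1+\frac1z\Big)\Big(1-\frac{2z+1}{t+2+z}\Big)\,.
\]
If $z\geqslant N/5$ then the last fraction is at least $1/(6\ell)$, while $1/z\leqslant5/(\Lambda^2\ell)$. With \eqref{sums} this gives (ii). Under the hypotheses of (iii) the same fraction is at most $\min(\frac23,\frac2\ell)$, which gives (iii). Since $p$ is non-increasing beyond $N/5$, \eqref{sums} shows that $q(m)\geqslant cN^2p(\lceil N/2\rceil)$, giving (iv).

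For (v), let
\[
I(v)=(1+v)\log(1+v)+(1-v)\log(1-v)=\sum_{k\geqslant1}\frac{v^{2k}}{k(2k-1)}\,.
\]
The standard entropy bounds for the binomial distribution give $q(m)\leqslant2e^{-tI(m/t)}$, and $\P(U_t=z)\geqslant ct^{-1/2}e^{-tI(z/t)}$ for $0\leqslant z\leqslant t$. We deduce that
\[
q(b)\geqslant(c/\Lambda)\,e^{-tI(b/t)}\qquad\text{for }0\leqslant b\leqslant m\,.
\]
If $\ell\leqslant2$, the single term $z=b$ suffices. If $\ell>2$, sum over $b\leqslant z\leqslant b+\ell$; here $z/t\leqslant1/(2\ell)$, so $tI(z/t)$ varies by at most $C$. Finally, $I(v)/v^2$ is increasing and at least $1$, so
\[
\sum\nolimits_jtI(b_j/t)\leqslant\frac{\sum_jb_j^2}{m^2}\,tI(m/t)\leqslant tI(m/t)-\frac{m^2-\sum_jb_j^2}{t}\,.\qedhere
\]
\end{proof}
The monotonicity of $I(v)/v^2$ is the property which is lost when the coin is strongly biased.

We also need versions of $q$ for the ring. For $0\leqslant z\leqslant N$, let $w(z)$ be the probability that a lazy walk from $z$, absorbed at $0$ and $N$, is at $0$ after $t$ steps. Put $f(z)=w(z)-w(N-z)$. Repeated reflection gives
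\begin{align*}
w(z)&=q(z)-q(2N-z)+q(2N+z)-q(4N-z)+\cdots\,,\\
f(z)&=q(z)-q(N-z)+q(N+z)-q(2N-z)+\cdots\,.
\end{align*}

\begin{lemma}\label{ring}
\begin{enumerate}
\item[(i)] Wherever they are defined, $|w''(z)|\leqslant C/t$ and $|w(z-1)-w(z)|\leqslant C/\sqrt t$. If $z\geqslant N/5$, they are at most $p(z)$ and $C\ell p(z)$ respectively.
\item[(ii)] For $N/4\leqslant z\leqslant2N/5$ we have $q(z)/2\leqslant f(z)\leqslant q(z)$ and $f''(z)\geqslant p(z)/2$. On this range $(f-q)''$ is the difference of two monotone functions with values in $[0,Cq(m)/N^2]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{est}(ii), increasing an argument $z\geqslant N/5$ by at least $N/5$ multiplies each of $q(z)$, $q(z-1)-q(z)$ and $p(z)$ by at most $e^{-c\Lambda^2}$, which is less than $\frac12$. Take differences of the two series term by term. The series for $w''$ alternates, with terms decreasing in size from the second onwards, and from the first if $z\geqslant N/5$. The terms of the series for $w(z-1)-w(z)$ are non-negative, and those after the first sum to at most $C(q(N-1)-q(N))$. So (i) follows from Lemma \ref{est}(i) and (ii).

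In the range of (ii), the series for $f$ and $f''$ alternate with decreasing terms, and the second term is at most half the first. The two monotone functions are $\sum_{j\geqslant1}p(jN+z)$ and $\sum_{j\geqslant1}p(jN-z)$, and Lemma \ref{est}(iv) bounds them.
\end{proof}

\section{Relating Herman's algorithm to $q$}
Represent a state by a function $\sigma:\Z\to\{+1,-1\}$ with $\sigma(i+N)=-\sigma(i)$, where processor $i$ holds a token if and only if $\sigma(i-1)\neq\sigma(i)$. This is possible because the number of tokens is odd. The \textit{distance} between two such functions is the number of sites in one period at which they differ.

Let $\xi_s(i)$ be uniform bits, $N$-periodic in $i$ and otherwise independent. Call site $i-\xi_s(i)$ at time $s$ the \textit{parent} of site $i$ at time $s+1$, and let each site inherit the sign of its parent. A token at $i$ then advances exactly when $\xi_s(i)=1$, and colliding tokens cancel, so this is Herman's algorithm. The children of an interval $[a,a')$ form the interval
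\begin{equation}\label{children}
[a+\xi_s(a),\,a'+\xi_s(a'))\,.
\end{equation}

Write $D(z)$ for the number of descendants at time $t$ of site $z$ at time $0$, and let $Y=\{z:D(z)>0\}$. This is a non-empty $N$-periodic set whose law does not depend on $\sigma$, and $D$ sums to $N$ over a period. Descent preserves order, so the number of tokens at time $t$ is the number of sign changes of $\sigma$ along $Y$ in one period. Say that $Y$ is \textit{good} if there is exactly one, and write
\[
F(\sigma)=\P(T\leqslant t)=\P(Y\text{ is good})\,.
\]

By \eqref{children}, $Y$ misses a given interval of length $z\leqslant N$ with probability $w(z)$. Suppose that $\sigma$ has three tokens, at $a_1<a_2<a_3$, and set $a_{k+3}=a_k+N$. Then $Y$ is good exactly when it misses one of the three arcs, and it cannot miss them all. Hence
\begin{equation}\label{three}
\one\{Y\text{ is good}\}=\sum_{k=1}^3\Big(\one\{Y\cap[a_k,a_{k+1})=\varnothing\}-\one\{Y\cap[a_k,a_{k+2})=\varnothing\}\Big)\,.
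\end{equation}
Taking expectations gives the known formula $F(\sigma)=\sum_kf(a_{k+1}-a_k)$ (see \cite{Bal88}, \cite{KMOWZ}). Write $F^*$ for its value at an equally-spaced state. By Lemma \ref{ring}(ii), $F^*\leqslant3q(m)$.

Let $G(y,y')$ be the event that $y<y'$ are consecutive members of $Y$. Its indicator is the mixed difference of $\one\{Y\cap[a_1,a_2)=\varnothing\}$ over $a_1\in\{y,y+1\}$ and $a_2\in\{y',y'+1\}$. So $\P(G(y,y'))=w''(y'-y)$ when $y'-y<N$.

\begin{lemma}\label{corr}
Let $\alpha=y'-y$ satisfy $N/4\leqslant\alpha<N$. Then $\P(G(y,y'))\leqslant p(\alpha)$, and
\begin{align*}
\P\big(G(y,y'),\ u\in Y\big)&\leqslant Cp(\alpha)/\sqrt t&&\text{for }y'<u<y+N\,,\\
\P\big(G(y,y'),\ G(u,v)\big)&\leqslant Cp(\alpha)/t&&\text{for }y'<u<v<y+N\,.
\end{align*}
\end{lemma}
\begin{proof}
The first bound is Lemma \ref{ring}(i). For $a_1\leqslant a_2\leqslant a_3\leqslant a_4\leqslant a_1+N$, put
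\[
\Pi_{ij,kl}=w(a_j-a_i)\,w(a_l-a_k)+w(N-a_j+a_i)\,w(N-a_l+a_k)\,.
\]
Then
\begin{equation}\label{pf}
\P\big(Y\text{ misses }[a_1,a_2)\cup[a_3,a_4)\big)=\Pi_{12,34}-\Pi_{13,24}+\Pi_{14,23}\,.
\end{equation}
Formulae of this type are known \cite{Bal88}, \cite{PTZ}, and this one may be checked by induction on $t$. If one of the four inequalities is an equality then the union is a single interval modulo $N$; two of the terms cancel and the third is $w$ of its length. Otherwise both sides vanish for $t=0$. They also satisfy the same first-step recursion, since the four endpoints move independently and the two factors of each product involve disjoint pairs of endpoints.

Each of the six products in \eqref{pf} has a \textit{long} factor, whose argument is the length of an arc containing $[a_1,a_2)$. Take the mixed difference over $a_1\in\{y,y+1\}$ and $a_2\in\{y',y'+1\}$. For the last bound, take it also over $a_3\in\{u,u+1\}$ and $a_4\in\{v,v+1\}$. Every factor is then differenced twice, and by Lemma \ref{ring}(i) each product is at most $p(\alpha)\cdot C/t$ in absolute value.

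For the middle bound, instead fix $a_3=u$ and take the difference over $a_4\in\{u,u+1\}$. In each product one factor is differenced twice and the other once. This gives at most $p(\alpha)\cdot C/\sqrt t$ if the long factor is differenced twice, and at most $C\ell p(\alpha)\cdot C/t$ otherwise. Since $\ell\leqslant\sqrt t$, the result follows.
\end{proof}

\section{States far from equal spacing}
Fix a small $\delta>0$, to be chosen at the end, and put
\[
h=\lceil\delta\sqrt t\rceil\,,\qquad\eta=150h\,.
\]
From now on the lower bound on $\Lambda$ may depend on $\delta$, but the constants $c,C$ do not. Note that $h\leqslant2\delta\sqrt t$, and that $h/N$ is small.

\begin{lemma}\label{split}
Let $B\subset\Z$ be $N$-periodic and $r\leqslant15$. Let $z_1<\cdots<z_r<z_{r+1}=z_1+N$ be sites outside $B$ with $z_{j+1}-z_j\geqslant h$ for each $j$, and put $b_j=|B\cap(z_j,z_{j+1})|$. If $\sum_jb_j^2\leqslant m^2-hm$ then
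\[
\E\big(D(z_1)\cdots D(z_r)\,\one\{Y\cap B=\varnothing\}\big)\geqslant e^{\delta\Lambda/5}q(m)\,.
\]
\end{lemma}
\begin{proof}
Consider tuples of paths $\pi_1,\ldots,\pi_r$, with increments in $\{0,1\}$, such that $\pi_j(0)=z_j$ and $|\pi_j(s)-z_j-s/2|<h/2$ for $0\leqslant s\leqslant t$. Put $\pi_{r+1}=\pi_1+N$. These paths never meet. There are $(2^t\gamma)^r$ tuples, where by Donsker's theorem $\gamma$ is bounded below by a positive function of $\delta$.

Say that a tuple \textit{occurs} if each $\pi_j$ is a line of descent. This prescribes the bit $\xi_s(\pi_j(s+1))$ to be $\pi_j(s+1)-\pi_j(s)$, for each $j$ and $s$, and so has probability $2^{-rt}$. A line of descent is determined by its last site, so at most $D(z_1)\cdots D(z_r)$ tuples occur. We claim that, conditional on a given tuple occurring, $Y$ misses $B$ with probability at least $\prod_jq(b_j)$.

Let $b_j(s)$ be the number of descendants of $B\cap(z_j,z_{j+1})$ at time $s$. They form some number $n_j\leqslant b_j(s)$ of maximal intervals $[a,a')$, with $\pi_j(s)<a<a'\leqslant\pi_{j+1}(s)$. All these endpoints, over all $j$, are distinct modulo $N$. By \eqref{children},
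\[
b_j(s+1)=b_j(s)+\sum\big(\xi_s(a')-\xi_s(a)\big)\,.
\]
Neither $a$ nor $a'-1$ lies on one of the paths at time $s$. So if $\xi_s(a)$ is prescribed then it is $1$, and if $\xi_s(a')$ is prescribed then it is $0$. Replacing the prescribed bits by fresh ones, we see that $b_j(s+1)$ is at most $b_j(s)$ plus a sum of $n_j$ lazy steps, with all these steps independent. (The number $n_j$ plays the part of the cost in \cite{Has14}.)

If $b_j(s)>0$ then $n_j\geqslant1$. As $q_{t-s-1}$ is non-increasing and convex, Jensen's inequality lets us discard all but one of the steps, and a single step turns $q_{t-s-1}$ into $q_{t-s}$ in expectation. Consequently $\prod_jq_{t-s}(b_j(s))$ is a submartingale. Its final value is $\one\{Y\cap B=\varnothing\}$, which proves the claim.

The expectation in the lemma is therefore at least $\gamma^r\prod_jq(b_j)$. Now apply Lemma \ref{est}(v), noting that $hm/t\geqslant\delta\Lambda/4$ and that $\Lambda$ is large.
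\end{proof}

For $\theta\in\Z$, let $B(\theta)$ be the $N$-periodic set whose members in $[\theta,\theta+N)$ are the sites with sign $-1$, and let $\beta(\theta)$ be the number of those sites. If $Y$ misses $B(\theta)$ then $Y$ is good. Also $\beta(\theta+N)=N-\beta(\theta)$, and $\beta(\theta+1)-\beta(\theta)=\sigma(\theta)$.

\begin{theorem}\label{far}
Either $\sigma$ is within distance $\eta$ of an equally-spaced state, or $F(\sigma)>F^*$.
\end{theorem}
\begin{proof}
Choose $\theta$ to minimise $\beta$, and write $B=B(\theta)$ and $b=\beta(\theta)\leqslant N/2$. Then $b\leqslant\beta\leqslant N-b$ everywhere. If $J=[a,a')\subset[\theta,\theta+N)$ then
\[
|J\cap B|-|J\setminus B|=\beta(a)-\beta(a')\leqslant N-2b\,,
\]
and the left-hand side is at most $0$ if $a=\theta$ or $a'=\theta+N$. Hence it is also at most $0$ for an interval of at most $N$ sites which straddles the end of this period. Let $M_0$ be the largest value of $|J\cap B|$ over intervals with $|J|\leqslant N$ and $|J\setminus B|\leqslant6h$. We have shown that
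\begin{equation}\label{M0}
M_0\leqslant N-2b+6h\,.
\end{equation}

Suppose we can find at least $h^r$ tuples $(z_1,\ldots,z_r)$, distinct modulo $N$, to which Lemma \ref{split} applies. The products $D(z_1)\cdots D(z_r)$ over these tuples sum to at most $N^r$, so
\[
F(\sigma)\geqslant(h/N)^re^{\delta\Lambda/5}q(m)\geqslant(\delta/\Lambda)^{15}e^{\delta\Lambda/5}q(m)>3q(m)\geqslant F^*\,.
\]
We find such tuples in the first two of the following cases.

\medskip\noindent\textbf{Case 1} If $b\leqslant m-h$, take $r=1$ and let $z_1$ be any site outside $B$.

\medskip\noindent\textbf{Case 2} If $b>m-h$ and $M_0\leqslant m-10h$, put $M=\max(M_0,N/10)$. We have $bM\leqslant m^2-hm$. This is clear if $M=N/10$, and otherwise \eqref{M0} gives
\[
bM\leqslant\tfrac12M_0(N+6h-M_0)\leqslant(m-10h)(m+9h)\,.
\]
Going round the ring, divide the sites outside $B$ into an even number of consecutive blocks, each with between $h$ and $2h$ sites, and discard alternate blocks. Call a cyclic sequence $H_1,\ldots,H_r$ of remaining blocks, with $r\geqslant2$, \textit{admissible} if for each $j$ the interval from the start of $H_j$ to the end of $H_{j+1}$ contains at most $M$ sites of $B$. The sequence of all remaining blocks is admissible, by the definition of $M_0$.

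Take an admissible sequence with $r$ least. If $r\geqslant3$ then no block can be deleted, so each interval from the start of $H_{j-1}$ to the end of $H_{j+1}$ contains more than $M$ sites of $B$. Each residue lies in at most three of these intervals, so $rM<3b$ and $r<15$. Any choice of $z_j\in H_j$ has spacings at least $h$ and satisfies $\sum_jb_j^2\leqslant bM$, as required.

\medskip\noindent\textbf{Case 3} If $b>m-h$ and $M_0>m-10h$, then \eqref{M0} gives $b\leqslant m+9h$. An interval $J$ attaining $M_0$ cannot straddle the end of the period, so we may take $J\subset[\theta,\theta+N)$. Let $\sigma^\circ$ be $-1$ on $J$ and $+1$ on the rest of this period. It has at most three tokens, and its distance from $\sigma$ is at most $6h+b-M_0\leqslant25h$.

The function $\beta$ for $\sigma^\circ$ therefore exceeds $m-26h$ everywhere. It vanishes somewhere for any one-token state, and for a three-token state each gap is one of its values. So $\sigma^\circ$ has three tokens, and each gap lies between $m-26h$ and $m+54h$. Moving two tokens by at most $54h$ each makes it equally spaced, and $25h+108h\leqslant\eta$.
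\end{proof}

\section{States close to equal spacing}
Now suppose that $\sigma$ is within distance $\eta$ of an equally-spaced state $\sigma^*$, with tokens at $x_k$ for $k\in\Z$, where $x_{k+3}=x_k+N$. Put $\Delta=21\eta$, and define \textit{zones} $Z_k=[x_k-\Delta,x_k+\Delta)$. Distances between sites of consecutive zones lie well inside $[N/4,2N/5]$. Let $R$ be the set of sites outside the zones at which $\sigma\neq\sigma^*$, and write $|R|\leqslant\eta$ for the number of them in one period.

Call $y\in Z_k$ \textit{late} if $\sigma(y)=\sigma^*(x_k)$, and \textit{early} otherwise. Each zone has at least $20\eta$ sites of each kind. An \textit{inversion} is a pair $u<v$ in the same zone with $u$ late and $v$ early. Write $\nu$ for the number of inversions in one period, so that
\begin{equation}\label{nu}
\nu\leqslant3\Delta^2\leqslant C\delta^2t\,.
\end{equation}
Let $\bar\sigma$ be the three-token state obtained by correcting the signs on $R$ and sorting each zone so that its early sites come first. Write $\bar x_k$ for its tokens and $g_k=\bar x_{k+1}-\bar x_k$ for its gaps.

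Set $\tau_k(y)=1$ if $y$ is a late site of $Z_k$ or lies to the right of $Z_k$, and $\tau_k(y)=0$ otherwise. Put $\mu_k(a)=\tau_k(a)-\tau_k(a-1)$. The non-zero values of $\mu_k$ are $+1,-1,\ldots,+1$, so for monotone $\psi$ the sum $\sum_a\mu_k(a)\psi(a)$ lies between the extreme values of $\psi$ on the support of $\mu_k$. For a function $\phi$, define
\[
\Psi(\phi)=\sum_{k=1}^3\sum_{a,a'}\mu_k(a)\mu_{k+1}(a')\,\phi(a'-a)\,.
\]
If there are no inversions, this is $\sum_k\phi(g_k)$.

Call $(k,y,y')$ \textit{special} if $k\in\{1,2,3\}$, $\tau_k(y)=0$ and $\tau_{k+1}(y')=1$. By \eqref{sums}, $q(a'-a)$ is the sum of $p(y'-y)$ over $y<a$ and $y'\geqslant a'$. Hence
\[
S:=\Psi(q)=\sum_{\text{special}}p(y'-y)\,.
\]
We measure the gain over an equally-spaced state by the two quantities
\[
\Gamma=S-\sum_{k=1}^3q(g_k)\,,\qquad\Omega=F(\bar\sigma)-F^*\,.
\]

\begin{lemma}\label{gain}
We have $\Gamma,\Omega\geqslant0$, and $\Omega=0$ only if $\bar\sigma$ is equally spaced. Moreover
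\begin{gather}
\Psi(f)\geqslant F^*+\Omega+\Gamma-C\nu q(m)/t\,,\label{psi}\\
\Omega+\Gamma\geqslant c\min(\delta^{-2},\Lambda^2)\,\nu q(m)/t\,.\label{big}
\end{gather}
\end{lemma}
\begin{proof}
The zones can be sorted by $\nu$ swaps per period, each exchanging a late site $u-1$ with an early site $u$. Such a swap in $Z_k$ adds $-1,2,-1$ to $\mu_k$ at $u-1,u,u+1$, and so decreases $\Psi(\phi)$ by
\begin{equation}\label{swap}
\sum_{a'}\mu_{k+1}(a')\phi''(a'-u)+\sum_a\mu_{k-1}(a)\phi''(u-a)\,.
\end{equation}
For $\phi=f-q$ this is at most $Cq(m)/N^2$ in absolute value, by Lemma \ref{ring}(ii). Summing over the swaps gives \eqref{psi}.

For $\phi=q$, \eqref{swap} is non-negative, since $p$ is non-negative and monotone on the relevant range. So $\Gamma\geqslant0$. Write $\min_kg_k=m-i$, where $i\geqslant0$, and sort last the zone $Z_k$ with the most inversions. For a swap there, \eqref{swap} equals $p(\bar x_{k+1}-u)+p(u-\bar x_{k-1})$, and the two arguments sum to at most $N-m+i\leqslant2m+2+i$. Thus
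\begin{equation}\label{gam}
\Gamma\geqslant\tfrac13\nu\,p(m+1+\lfloor i/2\rfloor)\,.
\end{equation}

Let $\lambda$ be the affine function agreeing with $f$ at $m$ and $m+1$. Since $\sum_kg_k=N$, we have $\Omega=\sum_k(f-\lambda)(g_k)$. By Lemma \ref{ring}(ii) each term is non-negative, and a term with $g_k\notin\{m,m+1\}$ is at least $p(m+1)/2>0$. Further,
\[
\Omega\geqslant(f-\lambda)(m-i)=\sum_{j=0}^{i-1}(i-j)f''(m-j)\geqslant\tfrac14i^2p(m+1)\,.
\]

By Lemma \ref{est}(ii), $p(m+1)\geqslant cq(m)/\ell^2$. If $i>\ell$ then $\Omega\geqslant cq(m)$, and \eqref{big} follows from \eqref{nu}. If $i\leqslant\ell$ then either $i=0$ or $t\geqslant N$, so $p(m+1+\lfloor i/2\rfloor)\geqslant cp(m+1)$ by Lemma \ref{est}(iii). Now \eqref{gam} gives $\Gamma\geqslant c\nu q(m)/\ell^2=c\Lambda^2\nu q(m)/t$.
\end{proof}

Next we compare $F(\sigma)$ with $\Psi(f)$. Two events can cause them to differ. Let $\mathcal V$ be the event that $G(u,v)$ holds for some inversion $(u,v)$. Let $\mathcal R$ be the event that $Y$ meets $R$ and contains at least two residues modulo $N$.

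\begin{lemma}\label{loss}
Put $\varepsilon=|R|/(10\eta)+C|R|/\sqrt t+C\nu/t$, for a suitable $C$. Then
\[
F(\sigma)\geqslant\Psi(f)+\P(Y\text{ is good},\ \mathcal R)-\varepsilon S-C\delta\Gamma-C\nu q(m)/t\,.
\]
\end{lemma}
\begin{proof}
For $l\in\{k+1,k+2\}$, let $X_{kl}$ be the indicator that $Y$ has consecutive members $y<y'$ with $\tau_k(y)=0$ and $\tau_l(y')=1$. Then
\[
X_{kl}=\sum_{a,a'}\mu_k(a)\mu_l(a')\,\one\{Y\cap[a,a')=\varnothing\}\,.
\]
Indeed, both sides vanish if $Y$ has a member between $Z_k$ and $Z_l$. Otherwise, if $y$ and $y'$ are the members of $Y$ on either side of that stretch, both sides equal $(1-\tau_k(y))\tau_l(y')$. Consequently $W=\sum_{k=1}^3(X_{k,k+1}-X_{k,k+2})$ has expectation $\Psi(f)$.

If $\mathcal V$ fails then, in each zone, the early members of $Y$ precede the late ones. Correcting $\sigma$ on $R$ thus gives a function which agrees on $Y$ with a three-token state having one token in or at the edge of each zone. The $X_{kl}$ depend only on the values of the $\tau_k$ on $Y$, so by \eqref{three} $W$ is the indicator that $Y$ is good for that state. If $\mathcal R$ also fails, this is the indicator that $Y$ is good for $\sigma$, since a single residue is good for every state. In all cases $W\leqslant\sum_kX_{k,k+1}$. Therefore
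\[
F(\sigma)\geqslant\Psi(f)+\P(Y\text{ is good},\ \mathcal R)-\sum_{\text{special}}\P\big(G(y,y')\cap(\mathcal R\cup\mathcal V)\big)\,.
\]
Only terms with $\alpha=y'-y<N$ contribute to the last sum, and every term has $\alpha\geqslant N/4$. We bound the sum using Lemma \ref{corr}, according to the position of the site of $R$ or the inversion $(u,v)$ responsible. Translating by a multiple of $N$, we may place it in $[y',y+N]$.

\medskip\noindent\textbf{Case 1} Sites of $R$ and inversions lying strictly between $y'$ and $y+N$ contribute at most $C|R|S/\sqrt t+C\nu S/t$.

\medskip\noindent\textbf{Case 2} Suppose $y'\in R$. Then $y'$ lies to the right of $Z_{k+1}$, and for each $k$ there are at most $|R|$ possibilities. The sum of $p(y'-y)$ over $y$ with $\tau_k(y)=0$ does not decrease if $y'$ is replaced by any of the at least $20\eta$ late sites of $Z_{k+1}$. So these terms contribute at most $|R|S/(20\eta)$. The same holds for $y\in R$.

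\medskip\noindent\textbf{Case 3} Suppose that $u=y'$ or $v=y+N$, and that $\alpha\geqslant N/2$. Fix $k$ and the inversion modulo $N$. If both equalities hold, the contribution is at most $Cq(m)/N^2$, by Lemma \ref{est}(iv). If only one holds, it is at most
\[
\frac{C}{\sqrt t}\sum_{\alpha\geqslant N/2}p(\alpha)\leqslant\frac{C\ell}{\sqrt t}\cdot\frac{q(m)}{N^2}\,.
\]
In total this case contributes at most $C\nu q(m)/t$.

\medskip\noindent\textbf{Case 4} Suppose that $u=y'$ or $v=y+N$, and that $\alpha<N/2$. Then only one equality holds, with $y'\in Z_{k+1}$ or $y\in Z_k$ respectively. For a special triple, let $J\leqslant4\Delta$ be the number of inversions in $Z_k$ involving $y$ plus the number in $Z_{k+1}$ involving $y'$. This case contributes at most $C\sum_{\text{special}}p(\alpha)J/\sqrt t$.

Sorting moves each early site to the left, and each late site to the right, by the number of inversions involving it. It therefore maps the special triples of $\sigma$ bijectively to those of $\bar\sigma$, increasing $\alpha$ by $J$. By Lemma \ref{est}(ii),
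\[
\Gamma=\sum_{\text{special}}\big(p(\alpha)-p(\alpha+J)\big)\geqslant c\sum_{\text{special}}p(\alpha)\min(1,J/\ell)\,.
\]
Now $J/\sqrt t$ is at most $C\delta$, and it also equals $\Lambda^{-1}J/\ell$. So $J/\sqrt t\leqslant C\delta\min(1,J/\ell)$, and this case contributes at most $C\delta\Gamma$.
\end{proof}

The losses due to $R$ are more than repaid, since a site of $R$ which survives splits a long gap into two shorter ones.

\begin{lemma}\label{deep}
$\displaystyle\P(Y\text{ is good},\ \mathcal R)\geqslant\frac{e^{\delta\Lambda/5}}{4\Lambda}\cdot\frac{|R|\,q(m)}{\sqrt t}$.
\end{lemma}
\begin{proof}
Let $z_1\in R$ lie between $Z_k$ and $Z_{k+1}$. For one choice of $\theta\in\{x_{k-1},x_{k-1}+N\}$, the set $B=B(\theta)$ differs from $[x_k,x_{k+1})+N\Z$ exactly where $\sigma$ differs from $\sigma^*$. In particular $z_1\notin B$. Let $z_2$ be any of the at least $N/4$ sites of $[x_{k+1},x_{k+2})\setminus B$. In the notation of Lemma \ref{split},
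\[
b_1\leqslant x_{k+1}-z_1+\eta\,,\qquad b_2\leqslant z_1-x_k+\eta\,.
\]
Both upper bounds are at least $\Delta$, and they sum to at most $m+1+2\eta$. So $b_1^2+b_2^2\leqslant(m-18\eta)^2+\Delta^2\leqslant m^2-hm$, and Lemma \ref{split} applies.

The random variable in that lemma vanishes unless $Y$ is good and $\mathcal R$ holds, and its sum over all our pairs $(z_1,z_2)$ modulo $N$ is at most $N^2$. There are at least $|R|N/4$ pairs and $N=\Lambda\sqrt t$, which gives the result.
\end{proof}

We can now combine these estimates.

\begin{theorem}
There is an absolute constant $c_0>0$ such that, for every $N\geqslant3$ and every $t\leqslant c_0N^2$, the probability that Herman's algorithm stabilises by time $t$ is minimised, over all starting states with an odd number of tokens, by the equally-spaced states. If $t\geqslant\lfloor N/3\rfloor$, no other state attains the minimum.
\end{theorem}
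\begin{proof}
A gap changes by at most one in each round, so if $t<m$ an equally-spaced state cannot stabilise by time $t$. Suppose then that $t\geqslant m$. We will choose $\delta$ small and then require $\Lambda\geqslant\Lambda_0(\delta)$, so that $c_0=\Lambda_0^{-2}$. By Theorem \ref{far}, we may assume that $\sigma$ is within distance $\eta$ of an equally-spaced state.

By Lemma \ref{ring}(ii),
\[
S=\Gamma+\sum\nolimits_kq(g_k)\leqslant\Gamma+2F(\bar\sigma)\leqslant\Gamma+2\Omega+6q(m)\,.
\]
By \eqref{nu} and $|R|\leqslant\eta$, the number $\varepsilon$ of Lemma \ref{loss} is at most $\frac1{10}+C\delta$. It is also at most $C|R|/(\delta\sqrt t)+C\nu/t$. For small $\delta$, then,
\[
\varepsilon S+C\delta\Gamma\leqslant\tfrac12(\Omega+\Gamma)+\Big(\frac{C|R|}{\delta\sqrt t}+\frac{C\nu}{t}\Big)q(m)\,.
\]
Substituting this, \eqref{psi} and Lemma \ref{deep} into Lemma \ref{loss} gives
\[
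F(\sigma)-F^*\geqslant\tfrac12(\Omega+\Gamma)-\frac{C\nu q(m)}{t}+\Big(\frac{e^{\delta\Lambda/5}}{4\Lambda}-\frac C\delta\Big)\frac{|R|\,q(m)}{\sqrt t}\,.
\]
Choose $\delta$ so small that, for $\Lambda\geqslant1/\delta$, \eqref{big} makes $C\nu q(m)/t$ at most $\frac14(\Omega+\Gamma)$. Then choose $\Lambda_0$ large enough for all the earlier estimates, and so that the last bracket is at least $1$. We obtain
\[
F(\sigma)-F^*\geqslant\tfrac14(\Omega+\Gamma)+|R|\,q(m)/\sqrt t\geqslant0\,.
\]
Equality forces $R=\varnothing$ and $\Omega=\Gamma=0$, and hence $\nu=0$ by \eqref{big}. Then $\sigma=\bar\sigma$, which is equally spaced by Lemma \ref{gain}.
\end{proof}

\end{document}
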